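\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\aff}{aff}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Threefold and Fourfold Translative Tilings\\ with Polytopes of Voronoi Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a polytope of Voronoi type, that is, suppose that in some Euclidean metric each facet is perpendicular to the line joining its center to the center of $K$. We show that, in every dimension, if $K$ is a $k$-fold translative tile with $k\le4$, then $K$ is a translative tile. The same holds for every polytope inscribed in an ellipsoid. The bound $4$ is best possible. For general $k$, every belt of such a tile has $O(k^{1/3})$ facets, with a constant independent of the dimension.
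\end{abstract}

\section{Introduction}

Let $K$ be a convex body in $\mathbb{R}^n$, $n\ge2$, and let $X$ be a discrete multiset. The family $K+X=\{K+x:x\in X\}$ is a \emph{$k$-fold translative tiling} if every point outside the boundaries of its members is covered exactly $k$ times. In this case $K$ is a \emph{$k$-fold translative tile}, and it is a \emph{$k$-fold lattice tile} if $X$ can be taken to be a lattice. For $k=1$ the multiplicity is omitted.

A \emph{subfacet} of a polytope is a face of dimension $n-2$. If the polytope and its facets are centrally symmetric, the facets parallel to a given subfacet form a \emph{belt}. Onefold tiles were characterized by Venkov \cite{venkov} and McMullen \cite{mcmullen}.

\begin{thm}\label{VM}
The convex translative tiles are precisely the centrally symmetric polytopes with centrally symmetric facets whose belts all have four or six facets. Each of them tiles with the lattice generated by the differences of the centers of opposite facets.
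\end{thm}

For arbitrary multiplicity, Gravin, Robins and Shiryaev \cite{GRS} obtained the following.

\begin{thm}\label{GRSthm}
Every convex $k$-fold translative tile is a centrally symmetric polytope with centrally symmetric facets. Conversely, every rational polytope with these symmetries is a $k$-fold lattice tile for some $k$.
\end{thm}

Sriamorn \cite{S} stated that every convex twofold translative tile is a translative tile. A gap in the last part of his argument is reported in \cite{HYSZ}, where the case $n=3$ is proved. Yang and Zong \cite{YZ} showed that in the plane the statement holds for all $k\le4$ and fails for $k=5$. Han, Sriamorn, Yang and Zong \cite{HSYZ} proved it for $n=3$ and $k=3,4$. Their proof relies on the fact that three-dimensional multiple tiles are zonotopes, which is false for $n\ge4$.

Let $K=-K$ be a polytope with centrally symmetric facets. We say that $K$, or any translate of it, is \emph{of Voronoi type} if, for some inner product, the center of each facet is orthogonal to that facet. Voronoi's conjecture \cite{voronoi} says that every convex translative tile is of this type. The main result of this paper is the following.

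\begin{thm}\label{main}
Let $k\le4$, and let $K\subset\mathbb{R}^n$ be a polytope of Voronoi type. Then $K$ is a $k$-fold translative tile if and only if $K$ is a translative tile. For $k=5$ this is false in every dimension $n\geq 2$.
\end{thm}

\begin{cor}\label{cor}
Let $k\le4$, and let $K$ be a convex polytope whose vertices lie on an ellipsoid. If $K$ is a $k$-fold translative tile, then $K$ is a onefold lattice tile.
\end{cor}

These classes contain multiple tiles which are neither zonotopes nor translative tiles. An example is the convex hull of all permutations of $(0,\pm1,\pm1,\pm2)$. Its facets are cubes and cuboctahedra, and it has belts of eight facets.

Most of the proof needs only a hypothesis on a single belt. Call a belt \emph{flat} if the centers of its facets lie in a two-dimensional plane. Every belt of a polytope of Voronoi type is flat.

\begin{thm}\label{belts}
Let $K$ be any convex $k$-fold translative tile with a flat belt of $2m$ facets.
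\begin{enumerate}
\item[(i)] If $m\ge4$ and $m\ne5$, then $k\ge5$.
\item[(ii)] We have $k\ge cm^3$ with an absolute constant $c>0$. The exponent $3$ is best possible in every dimension.
\end{enumerate}
\end{thm}

One would like to have Theorem \ref{main} for all convex bodies. We do not prove this, since our method says nothing about belts that are not flat.

We cut the tiling with planes parallel to the plane of a flat belt. The sections of the tiles are no longer translates of each other, so the planar theorem does not apply. However, their vertices still satisfy the ``adjacent wheel'' relations of \cite{YZ}, which extend the angle counts of \cite{mcmullen,S}. We show that these relations force a lattice of tiles in the section, and we then examine the possible lattices. The theorem of \cite{S} is not used.

\section{Some Notations}

Let $K+X$ be a $k$-fold tiling with $K=-K$ and $0\in X$. We may assume $n\ge3$, since a polygon can be replaced by a prism over it.

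Let $L$ be the direction space of a subfacet. The projection of $K$ along $L$ is a $2m$-gon $D$, and the subfacet projects to a vertex. Reflecting successively in the centers of the facets, we see that all vertices of $D$ are images of subfacets, and all edges are images of facets. In particular,
\begin{equation}\label{face}
\text{a linear form vanishing on $L$ is maximal on a subfacet parallel to $L$.}
\end{equation}

Suppose that this belt is flat, and let $T$ be the plane spanned by the centers of its facets. Then $\mathbb{R}^n=T\oplus L$. We write $x=x_T+x_L$ and regard $D$ as a subset of $T$. Denote its vertices by $v_i$, $i\in\mathbb{Z}_{2m}$, in counterclockwise order, and put
\[
e_j=v_j-v_{j-1},\qquad t_j=v_j+v_{j-1}.
\]
Let $F_j$ be the facet over the edge $v_{j-1}v_j$. Its center is $t_j/2$. Hence the subfacet over $v_i$ is
\[
G_i=v_i+(-1)^iG
\]
for a fixed polytope $G\subset L$. If $m$ is even, then $G=-G$. Let $Q=D$ if $m$ is even, and let $Q$ be the convex hull of the $v_i$ with even $i$ if $m$ is odd. In both cases $Q+G\subset K$. Put $Q^*=Q\cap\inte D$. For odd $m$, this is $Q$ without its vertices.

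A line parallel to $t_j$ is \emph{regular} if it meets no intersection of two nonparallel facets of tiles. Almost all lines parallel to $t_j$ are regular. A point $z\in L$ is \emph{generic} if
\begin{itemize}
\item $z$ is not on the relative boundary of any $\pm G+x_L$, $x\in X$;
\item no point of $(T+z)\cap(G_i+x)$, for any $i$ and $x\in X$, lies in a facet of a tile unless that facet is parallel to $L$;
\item for each $j$, almost all lines of $T+z$ parallel to $t_j$ are regular.
\end{itemize}
Almost all $z$ are generic. For a generic $z$ and for $u,y\in T$, we define
\[
\mu_\pm(u)=\#\{x\in X:\ x_T=u,\ z-x_L\in\pm G\},
\]
\[
f_i(y)=\#\{x\in X:\ y+z\in G_i+x\},\qquad
\varphi(y)=\#\{x\in X:\ y+z\in\inte K+x\}.
\]
Thus $f_i(y)$ equals $\mu_+(y-v_i)$ for even $i$ and $\mu_-(y-v_i)$ for odd $i$. The functions $\mu_\pm$ have discrete supports, and $\varphi\le k$. Moreover,
\begin{equation}\label{inner}
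\text{for $p\in Q^*$, a tile counted by $\mu_+(y-p)$ or $\mu_-(y+p)$ is counted by $\varphi(y)$.}
\end{equation}
Indeed, a hyperplane supporting $K$ at a relative interior point of $p+G$ would be parallel to $L$, which is impossible for $p\in\inte D$. Note that one tile may be counted by both $\mu_+(u)$ and $\mu_-(u)$.

\section{Some Lemmas}

The first lemma is the wheel relation of \cite{YZ,HSYZ} in the form we need.

\begin{lem}\label{wheel}
The number $\kappa(y)=f_i(y)+f_{i+m}(y)$ does not depend on $i$. Thus
\begin{equation}\label{rel}
\kappa(y)=\mu_+(y-q)+\mu_-(y+q)
\end{equation}
for every vertex $q$ of $Q$. If $\kappa(y)>0$, then
\begin{equation}\label{count}
k\ge\frac{m-1}{2}\kappa(y)+\frac{\ell(y)}2+\varphi(y),
\quad\text{where }\ \ell=\sum_{j=1}^m|f_{j-1}+f_j-\kappa|.
\end{equation}
\end{lem}

\begin{proof}
We may assume that some $f_i(y)>0$. Near $y+z$, every tile is a cylinder over a translate of $D$. Let $b_j$ count the $x\in X$ with $y+z$ in the relative interior of $F_j+x$. The multiplicity does not jump across the rays from $y$ in the directions $\pm e_j$, so
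\[
f_{j-1}+b_j=f_{j+m}+b_{j+m},\qquad f_j+b_j=f_{j+m-1}+b_{j+m}.
\]
Subtracting gives the first assertion. Also $b_j+b_{j+m}\ge|f_{j-1}+f_j-\kappa|$. Opposite angles of $D$ are equal, and $m$ consecutive angles sum to $(m-1)\pi$. Adding the angles of all tiles at $y+z$ gives \eqref{count}.
\end{proof}

Let $a,b,c$ be vertices of $Q$ and let $w=a+b-c$. Apply \eqref{rel} at $y-a+c$ with $q=b,c$, and at $y+b-c$ with $q=a,c$. We get
\begin{align*}
\mu_+(y-w)+\mu_-(y+b-a+c)&\ge\mu_+(y-a),\\
\mu_-(y+w)+\mu_+(y+b-a-c)&\ge\mu_-(y+b).
\end{align*}
Their sum is
\begin{equation}\label{step}
\kappa(y+b-a)+\mu_+(y-w)+\mu_-(y+w)\ge\mu_+(y-a)+\mu_-(y+b).
\end{equation}

\begin{lem}\label{structure}
Let $\{q_a\}$ be a finite subset of $T$. Let $\mu_\pm$ be any nonnegative integer functions which satisfy \eqref{rel} for all $q_a$, with $\kappa\le1$. Put $V=\{\kappa=1\}$ and $A(y)=\{a:\mu_+(y-q_a)=1\}$. Suppose that
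\begin{equation}\label{edge}
y\in V,\qquad y+q_i-q_l\notin V.
\end{equation}
Then $i\in A(y)$ and $l\notin A(y)$. Let $\Lambda$ be the group generated by the $q_a-q_b$ with $a,b$ both in $A(y)$ or both outside $A(y)$. Then every $y'\in y+\Lambda$ satisfies \eqref{edge}, and $A(y')=A(y)$.
\end{lem}

\begin{proof}
Let $u\in V$. If $a\in A(u)$, then $u+q_b-q_a\in V$ for every $b$. If $a\notin A(u)$, then $u+q_a-q_b\in V$ for every $b$. This gives the first assertion. If $a,b\in A(u)$ and $u'=u+q_b-q_a$, then $b\in A(u')$. Also $a\in A(u')$, because $\mu_-(u'+q_a)=\mu_-(u+q_b)=0$.

Take $r\in A(y)$, and put $\alpha=q_r-q_i$ and $y_j=y+j\alpha$. By the above, $i,r\in A(y_j)$ for all $j\in\mathbb{Z}$. From \eqref{rel} we have, for all $u$,
\[
\kappa(u+\alpha)-\kappa(u)=\mu_-(u+\alpha+q_r)-\mu_-(u+q_i)=\mu_+(u+\alpha-q_i)-\mu_+(u-q_r).
\]
For every index $s$, the points $u=y_j+q_s-q_i$ all lie in $V$. The first identity then gives $\mu_-(y_{j+2}+q_s)=\mu_-(y_j+q_s)$, so $A(y_{j+2})=A(y_j)$. For $u=y_j+q_i-q_l$, the second identity gives
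\[
\kappa(u+\alpha)-\kappa(u)=\mu_+(y_{j+1}-q_l)-\mu_+(y_{j-1}-q_l)=0.
\]
Hence all $y_j$ satisfy \eqref{edge}.

Replacing $(\mu_+,\mu_-,q_a)$ by $(\mu_-,\mu_+,-q_a)$ exchanges $i$ with $l$, and $A(y)$ with its complement. So \eqref{edge} is also preserved by multiples of $q_s-q_l$ whenever $s\notin A(y)$.

Suppose that $s\in A(y_j)\setminus A(y_{j+1})$. Then $y_{j+1}-q_s+q_l$ satisfies \eqref{edge}, so $y_j+q_r-q_s\notin V$. This contradicts $s\in A(y_j)$. Thus $A(y_j)\subset A(y_{j+1})$ for all $j$, and by periodicity these sets are equal. By symmetry the same holds in the directions $q_s-q_l$, $s\notin A(y)$. Together with the vectors $q_r-q_i$, these generate $\Lambda$.
\end{proof}

\begin{lem}\label{chain}
Suppose that a regular line parallel to $t_j$ meets $F_j+x$ for $s$ members $x$ of $X$, and that any two of the intersection points are either equal or incongruent modulo $\mathbb{Z}t_j$. Then every point of the line, outside a discrete set, is interior to at least $s$ tiles $K+x$ whose facet $F_j+x$ meets the line.
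\end{lem}

\begin{proof}
For $p$ on the line, let $c(p)=\#\{x:p\in F_j+x\}$. The multiplicity does not jump at $p$, so $c(p)=\#\{x:p\in-F_j+x\}=c(p+t_j)$. If $p\in F_j+x$, then the open segment from $p$ to $p-t_j$ is interior to $K+x$. Hence the number of tiles in question at a point $p$ is $\sum_{0<\tau<1}c(p+\tau t_j)$. This is at least $s$ when $c(p)=0$.
\end{proof}

For odd $m$ we write $q_a=v_{2a}$, $a\in\mathbb{Z}_m$, and
\[
w_a=q_{a-1}+q_{a+1}-q_a.
\]
The index $a$ is \emph{good} if $w_a\in Q^*$. For $m=5$, let $\eta$ be the linear form with $\eta(q_2)=\eta(q_3)=-1$, and put $\eta_a=\eta(q_a)$. It decreases strictly along both arcs of $D$ from $v_0$ to $v_5$. Since $v_{i+5}=-v_i$, we have
\begin{equation}\label{eta}
\eta_0>1,\qquad|\eta_1|<1,\qquad|\eta_4|<1,\qquad\eta_1+\eta_4>0.
\end{equation}

\begin{lem}\label{polygon}
Let $m\ge5$ be odd. If $m=5$, suppose that $D$ is inscribed in a circle.
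\begin{enumerate}
\item[(a)] Of two consecutive indices, at least one is good. More precisely, $a$ is good if $q_{a-1}$ is not farther than $q_{a+2}$ from the line $q_aq_{a+1}$.
\item[(b)] If $m=5$, then $w_{a-1}\ne w_{a+1}$ and $w_a\ne-w_{a+1}$.
\item[(c)] If $m=5$ and $w_{a-1}=-w_{a+1}$, then $a$ is good.
\item[(d)] If $m=5$ and $w_a=w_{a+1}$, then $a-1$ or $a+2$ is good.
\item[(e)] The good indices give at least three distinct points $w_a$ if $m=5$, and at least two if $m\ge7$.
\end{enumerate}
\end{lem}

\begin{proof}
Two consecutive exterior angles of $Q$ have sum less than $\pi$. For $m\ge7$ this holds because six consecutive vectors $e_j$ lie in an open half-plane. For $m=5$, each exterior angle is half of an arc smaller than $\pi$.

(a) Under the stated condition, consider the chord of the quadrilateral $q_{a-1}q_aq_{a+1}q_{a+2}$ which starts at $q_{a-1}$ and is parallel to the side $q_aq_{a+1}$. It is longer than that side, so $w_a$ lies in its relative interior. If the condition fails, the same argument applies to $w_{a+1}$.

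(b) If $w_{a-1}=w_{a+1}$, then $Q$ has two parallel sides, contrary to the bound on the angles. Also $w_a+w_{a+1}=q_{a-1}+q_{a+2}\ne0$.

(c) By the bound on the angles, $w_a$ lies strictly on the inner side of the four sides of $Q$ that are not opposite to $q_a$. So only the opposite side has to be checked. In particular, $0$ is good if and only if $\eta_1+\eta_4-\eta_0\ge-1$. If $w_4=-w_1$, then $\eta_1+\eta_4=2\eta_0-2$, and this inequality follows from \eqref{eta}.

(d) Let $w_2=w_3$. In suitable affine coordinates,
\[
q_1=(-1,1),\quad q_2=(-\tfrac12,0),\quad q_3=(\tfrac12,0),\quad q_4=(1,1),\quad q_0=(\beta,\gamma),
\]
with $\gamma>1$. By symmetry assume $\beta\le0$. Then $w_1=(\beta+\frac12,\gamma-1)$ is on the inner side of $q_3q_4$, so $1$ is good.

(e) For $m\ge7$, the proof of (a) gives one point in each of the quadrilaterals $q_0q_1q_2q_3$ and $q_3q_4q_5q_6$, which meet only in $q_3$. For $m=5$, there are at least three good indices by (a). If two of them give the same point, then by (b) we are in the situation of (d), with $1,2,3$ good. If $4$ is good, then $w_1,w_2,w_4$ are distinct by (b). Otherwise $0$ is good, and $w_0,w_1,w_2$ are distinct unless $w_0=w_1$. But $w_0=w_1$ gives $q_0=(-\frac14,\frac32)$. Then $w_4$ is the midpoint of $q_1q_2$, and $4$ is good after all.
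\end{proof}

\begin{lem}\label{central}
Let $K$ be of Voronoi type. Suppose that each belt has four, six or ten facets, and that some belt has ten. Then for some belt of ten facets, the origin is in the relative interior of $G$.
\end{lem}

\begin{proof}
Use the inner product of the definition, so that $T\perp L$. Among the subfacets with belts of ten facets, choose one whose affine hull is closest to the origin. The point of $\aff G_i$ nearest to the origin is $v_i$, and all $|v_i|$ are equal since $t_j\perp e_j$.

Suppose that the assertion fails for this belt. Then $G$ has a facet $H$ given by $\langle z,\nu\rangle\le h$, with $\nu\in L$ and $h\le0$. For $j=1,\dots,5$, let $i$ be the even one of $j-1,j$, and put $g_j=(-1)^{j-1}e_j$. The points of $F_j$ have the form $v_i+\tau g_j+z$, with $0\le\tau\le1$ and $z\in L$. Besides $G_i$, exactly one facet $G'_j$ of $F_j$ contains $v_i+H$. It is given by an inequality
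\[
\langle z,\nu\rangle\le h+\rho_j\tau .
\]
The center of $F_j$, where $\tau=\frac12$ and $z=0$, satisfies this strictly, and $v_i$ does not. Hence $\rho_j>0$, and $\aff G'_j$ meets the segment from the center of $F_j$ to $v_i$. The center of $F_j$ is the point of $\aff F_j$ nearest to the origin, and $\aff G_j'\ne\aff G_i$. It follows that $\aff G'_j$ is strictly closer to the origin than $\aff G_i$. So the belt of $G'_j$ has at most six facets.

Modulo the direction space of $H$, the subfacets $G_0$ and $G_j'$ have the directions $\nu$ and $r_j=g_j+\rho_j\nu$. By \eqref{face}, any two of these six vectors span the direction of a facet of $K$. Therefore $r_j$ spans at most three planes with the other five vectors. The plane of $r_j$ and $\nu$ contains no other $r_l$, so the four vectors $r_l$, $l\ne j$, lie in two planes through $r_j$. In particular, three of $r_1,\dots,r_5$ are coplanar. A vector $r_l$ outside their plane would span three different planes with them, so all five are coplanar. But a positive combination of $g_1,g_2,g_3$ vanishes, and the same combination of $r_1,r_2,r_3$ is a positive multiple of $\nu$. Thus the $r_j$ span three dimensions, a contradiction.
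\end{proof}

\section{Proof of Main Theorem}

\begin{lem}\label{even}
If $K$ has a flat belt of $2m$ facets with $m\ge4$ even, then $k\ge5$.
\end{lem}

\begin{proof}
Suppose that $k\le4$, and take a generic $z\in G$. Write $\mu=\mu_+=\mu_-$ and $V=\{\kappa>0\}$. The chord of $D$ parallel to $e_j$ through a vertex $v_i$ is longer than $e_j$, unless it is an edge. Hence
\begin{equation}\label{chord}
\text{$v_i+e_j$ or $v_i-e_j$ lies in $\inte D$, if $i\not\equiv j-1,j\pmod m$.}
\end{equation}

First let $m\ge6$; here we argue as in \cite{YZ}. By \eqref{count}, $\kappa\le1$. Let $y\in V$. Since $m$ is even, the values $f_i(y)$ cannot alternate, so $f_{j-1}(y)=f_j(y)=1$ for some $j$. Then $y\pm e_j\in V$. By \eqref{chord}, $\varphi(y+e_j)+\varphi(y-e_j)\ge m-2\geq 4$, contrary to \eqref{count}.

From now on let $m=4$, so that $\kappa\le2$. The points $p_c=v_{c-1}+v_{c+1}-v_c$ lie in $\inte D$, and
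\begin{equation}\label{pc}
p_{c+4}=-p_c,\qquad p_c+p_{c+1}=-e_{c+3}.
\end{equation}

\smallskip
\emph{Step 1: $\mu\le1$.} Suppose that $\mu(u)\ge2$. If $\ell(y)=0$, then all $f_i(y)$ equal $\kappa(y)/2$. So at each vertex of $D+u$ we have $\kappa=2$ and $\ell>0$, and hence $\varphi=0$. At the vertex $u+v_{c-1}$ this gives $\mu(u+v_c-v_{c+1})=0$, by \eqref{inner} with $p=p_c$. Now \eqref{rel} at $u+v_c$ gives $\mu(u+t_{c+1})\ge2$. Thus $\mu\ge2$ on a coset of the group generated by the $t_j$. This group is discrete, and it contains all $e_j$, since $t_j-t_{j+1}+t_{j+2}=-e_{j+3}$. As $\area D=\sum_{1\le i<j\le4}\det(e_i,e_j)$, the mean value of $\varphi$ is at least $12$, which is impossible.

\smallskip
\emph{Step 2: $\kappa\le1$.} Suppose that $\kappa(y)=2$. Then all $f_i(y)=1$ and $\varphi(y)\le1$. Call $c$ \emph{occupied} if $\mu(y-p_c)+\mu(y+p_c)>0$. If all $c$ were occupied, all $p_c$ would agree up to sign, contrary to \eqref{pc}.

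If $c$ is not occupied, then \eqref{step} gives $\kappa=2$ at $y\pm(v_{c+1}-v_{c-1})$, so all $f_i$ equal $1$ at these two points. Since $v_{c+2}-v_{c+1}+v_{c-1}=-p_{c+2}$, we get $\mu(y+p_{c+2})=\mu(y-p_{c+2})=1$. Hence $p_{c+2}=0$ and $\mu(y)=1$. Since some index is not occupied, every occupied $c$ then has $p_c=0$. So for every $c$, one of $p_c,p_{c+2}$ vanishes. Thus two consecutive $p_c$ vanish, contrary to \eqref{pc}.

\smallskip
\emph{Step 3.} Put $I(y)=\{i:f_i(y)=1\}$. We claim that there are $y\in V$ and a lattice $\Lambda$, containing all $v_i-v_l$ with $i,l\in I(y)$, such that $\mu=1$ on a coset of $\Lambda$.

Suppose first that $V$ is invariant under the group $\Lambda_0$ generated by the $e_j$, and take $y\in V$. On $y-v_0+\Lambda_0$ we have $\mu(u)+\mu(u+2v_i)=1$ for all $i$. So $\mu$ is $2\Lambda_0$-periodic there, and it equals $1$ on two of the four classes. These two classes form a coset of a lattice $\Lambda$ with the required property.

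Otherwise there are $y\in V$ and adjacent vertices $v_i,v_l$ with $y+v_i-v_l\notin V$. Then $I(y)=\{i,l+4,r,s\}$ for some $r,s$. Apply Lemma \ref{structure} to the set $\{v_i,v_l,v_r,v_s\}$ and to the set $\{v_i,v_l,-v_r,-v_s\}$. It shows that \eqref{edge} and $I(y)$ are preserved by multiples of $v_r-v_i$, $v_s-v_i$ and $v_r-v_{l+4}$. This proves the claim.

\smallskip
\emph{Step 4.} The set $I(y)$ contains one index from each opposite pair. After a cyclic renumbering, it is $\{0,1,2,3\}$ or $\{0,1,3,6\}$. In both cases $e_1\in\Lambda$. Choose linear coordinates in $T$ with $e_1=(1,0)$ and $t_1=(0,-\omega)$, $\omega>0$. For $j=2,3,4$ write $e_j=(\xi_j,h_j)$. Then $h_j>0$, $\sum h_j=\omega$ and $\sum\xi_j=0$. Let the heights of the points of $\Lambda$ form the group $\theta\mathbb{Z}$, and let $e_1/r$ generate the horizontal vectors of $\Lambda$, so that $\det\Lambda=\theta/r$. Let $N$ be the number of classes of $\theta\mathbb{Z}$ modulo $\omega\mathbb{Z}$. It is the numerator of $\omega/\theta$, or $\infty$ if this ratio is irrational.

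Let $D'$ be the part of $D$ outside the vertical strip over the edge $v_0v_1$. Its area is
\[
S=\det(e_2,e_3)+\det(e_2,e_4)+\det(e_3,e_4)=\det(e_2+e_3,e_3+e_4).
\]
By Lemma \ref{chain}, almost every point of $T+z$ is interior to at least $rN$ tiles whose facet $F_1+x$ meets the vertical line through the point. A tile which covers the point by its copy of $D'$ is not among these. Averaging over $T$, we obtain
\begin{equation}\label{avg}
4\ge rN+S/\det\Lambda.
\end{equation}

If $I(y)=\{0,1,2,3\}$, then $e_2,e_3\in\Lambda$. So $S>\det\Lambda$ and $N\ge\omega/\theta>2$, contrary to \eqref{avg}.

Thus $I(y)=\{0,1,3,6\}$, and $e_2+e_3,\ e_3+e_4\in\Lambda$. So $S\ge\det\Lambda$ and $\omega>\theta$. By \eqref{avg}, $r=1$ and $\omega/\theta\in\{2,3,\frac32\}$. If $\omega/\theta$ is an integer, then all $h_j$ are multiples of $\theta$, so $\omega=3\theta$ and all $h_j=\theta$. If $\omega/\theta=\frac32$, then $h_2+h_3=h_3+h_4=\theta$, so all $h_j=\theta/2$. In both cases the $h_j$ have a common value $h$, $N=3$, and $S=\theta$ by \eqref{avg}. Also $e_2-e_4=de_1$ with a positive integer $d$, so $S=2dh$. We conclude that
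\begin{equation}\label{shape}
h_2=h_3=h_4=\theta/2,\qquad e_2-e_4=e_1,\qquad\Lambda=\mathbb{Z}e_1+\mathbb{Z}(e_2+e_3).
\end{equation}

Equality holds in \eqref{avg}, so there is no room for a further copy of $D'$. As $\mu(0)=1$, the function $\mu$ is the indicator of $\Lambda$. By \eqref{shape}, $\det(e_2,e_3)$ and $\det(e_3,e_4)$ are smaller than $h$. So $e_1$ is the only one of $e_1,\dots,e_4$ whose determinants with the other three have equal absolute values. Consequently the direction $e_1$, and with it $\Lambda$, is the same for all generic $z\in G$.

\smallskip
\emph{Step 5.} Let $\overline F\supset G$ be the projection of $F_1$ to $L$. If $\overline F=G$, then every tile whose facet $\pm F_1+x$ meets $T+z$ is counted by $\mu$. The top edges of $D+\Lambda$ must then be matched by bottom edges, so $\omega\in\theta\mathbb{Z}$. This contradicts \eqref{shape}.

So $G$ has a facet $H$ whose relative interior is interior to $\overline F$ in $L$. Choose $z_0$ in the relative interior of $H$, lying on no facet of any $G+x_L$ that is not contained in $\aff H$.

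Since $\xi_2>\xi_3>\xi_4$ and $\xi_2-\xi_4=1$, the abscissa of $e_2+e_3$ lies in $(\frac13,\frac23)$. Hence for $j=-1,1,3$ there is a point $u_j\in\Lambda$ with height $j\theta$ and abscissa in $(0,1)$. Let generic points of $G$ tend to $z_0$. By discreteness, there are $x',x^{-1},x^1,x^3\in X$, with $T$-components $e_1,u_{-1},u_1,u_3$, which are counted by $\mu$ along a subsequence. For each such $x$, the point $z_0-x_L$ lies in the relative interior of $G$ or of $H$, so it is interior to $\overline F$. Over this point, the section of $K$ is $D$ and the section of $F_1$ is the edge $v_0v_1$.

It follows that $p=(\frac12,0)+z_0$ is interior to both $K$ and $K+x'$. Also, the vertical line through $p$ meets the relative interiors of the three facets $F_1+x^j$, at heights which are incongruent modulo $\omega$. These properties persist under small changes of $p$. Move the $L$-component of $p$ slightly out of $G$, so that the line misses $F_1$. Then move $p$ slightly to the left, so that the line also misses $F_1+x'$. After one more small change, Lemma \ref{chain} applies at $p$. It gives three tiles, other than $K$ and $K+x'$, which contain $p$ in their interiors. Hence $k\ge5$.
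\end{proof}

\begin{lem}\label{odd}
Let $K$ have a flat belt of $2m$ facets with $m\ge5$ odd. If $m=5$, suppose that $D$ is inscribed in a circle and that the origin is in the relative interior of $G$. Then $k\ge5$.
\end{lem}

\begin{proof}
Suppose that $k\le4$. Take a generic $z\in G$, with $z\in G\cap(-G)$ if $m=5$. Write $m=2r+1$. Then
\[
\ell(y)=\sum_{a\in\mathbb{Z}_m}|\mu_+(y-q_a)-\mu_+(y-q_{a+r})|.
\]
Call $y$ \emph{mixed} if $\mu_+(y-q_a)$ depends on $a$. Since $r$ generates $\mathbb{Z}_m$, a mixed point has $\ell(y)\ge2$.

\smallskip
\emph{Step 1: $\kappa\le1$.} By \eqref{count}, we need only exclude $m=5$ and $\kappa(y)=2$. Such a point $y$ is not mixed, and $\varphi(y)=0$. By \eqref{inner} and \eqref{step}, the set $\{\kappa=2\}$ is invariant under $\pm(q_{a+1}-q_{a-1})$ for every good $a$. By Lemma \ref{polygon}(a), we may number the vertices so that $0,1,3$ are good. The three corresponding vectors sum to $q_1-q_0$, so $\kappa=2$ and $\varphi=0$ at $y\pm(q_1-q_0)$. Since $w_0=q_4+q_1-q_0\in Q^*$, this gives $\mu_+(y-q_4)=\mu_-(y+q_4)=0$, contrary to $\kappa(y)=2$.

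\smallskip
\emph{Step 2.} Let $\Lambda_0$ be generated by all $q_a-q_b$. We claim that $V=\{\kappa=1\}$ contains no coset $C$ of $\Lambda_0$.

Otherwise $\Lambda_0$ is a lattice, and $\mu_+(u)+\mu_-(u+2q_a)=1$ for all $a$ and all $u\in C-q_0$. So $\mu_+$ is $2\Lambda_0$-periodic on $C-q_0$. Exchanging the two signs if necessary, we may assume that its mean value there is at least $\frac12$. Let $N$ be the number of points of $q_0+\Lambda_0$ in $Q^*$. By Lemma \ref{polygon}(e), $N\ge3$ if $r=2$, and $N\ge2$ if $r\ge3$.

If $\mu_+=1$ on all of $C-q_0$, then \eqref{count} gives $k\ge r+N\ge5$. If not, at least three of the four classes of $C$ modulo $2\Lambda_0$ are mixed, because the $q_a$ occupy at least three classes. Averaging \eqref{count} over $C$ gives $k\ge r+\frac34+\frac N2>4$. This proves the claim.

\smallskip
\emph{Step 3.} By Step 2, Lemma \ref{structure} applies. It gives a partition $\mathbb{Z}_m=A\cup B$ into nonempty sets and a point $u$ such that
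\[
\mu_+=1\ \text{on}\ u+\Lambda,\qquad\mu_-=1\ \text{on}\ u+s+\Lambda.
\]
Here $\Lambda$ is generated by the differences of vertices within $A$ and within $B$, and $s=q_a+q_b$ with $a\in A$, $b\in B$. We call this a \emph{block}. The indicators of these two cosets themselves satisfy \eqref{rel}, with $\kappa$ the sum of the indicators of $u+q_a+\Lambda$ and $u+q_b+\Lambda$. The latter two cosets are therefore distinct, and all their points are mixed. Put
\[
P_A=Q^*\cap(q_a+\Lambda),\qquad P_B=Q^*\cap(q_b+\Lambda),\qquad P=P_A\cup(-P_B).
\]
By \eqref{inner}, $\varphi\ge|P|$ on $u+q_a+\Lambda$.

As $m$ is odd, two consecutive indices $c,c+1$ lie in the same part. Then each of $w_c,w_{c+1}$ is congruent to a vertex modulo $\Lambda$, so $P\ne\emptyset$ by Lemma \ref{polygon}(a). Now \eqref{count} forces $m=5$, $\ell=2$ and $|P|=1$. Up to renumbering and exchanging $A$ and $B$, the condition $\ell=2$ leaves two cases.

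\begin{enumerate}
\item[(i)] \emph{Case $B=\{0\}$.} Each of the points $-w_1,w_2,w_3,-w_4$ whose index is good belongs to $P$, so all such points coincide. One of $1,2$ is good, and so is one of $3,4$. We use Lemma \ref{polygon}. The pair $1,4$ is excluded by (b). If $2,4$ are good, then $3$ is good by (c), and $w_3=-w_4$ contradicts (b). The pair $1,3$ is excluded in the same way. If $2,3$ are good, then (d) leads to one of these pairs. So this case does not occur.

\item[(ii)] \emph{Case $B=\{1,4\}$.} We may assume $\eta_1\le\eta_4$. Then $w_2=q_1+q_3-q_2\in P_B$, so $P=\{-w_2\}$. The vector $q_3-q_2$ is primitive in $\Lambda$, since otherwise the segment $q_1w_2$ would contain another point of $P_B$. Write $\eta(\Lambda)=\theta\mathbb{Z}$ with $\theta>0$.

Suppose that $\eta_1<\eta_4$. By \eqref{eta}, $\theta\le\eta_4-\eta_1<1-\eta_1<\eta_0+1$. The triangle $q_0q_2q_3$ has height $\eta_0+1>\theta$, so by Pick's formula it contains a point of $P_A$. This point must be $-w_2$. The triangle with vertices $-w_2,q_2,q_3$ has height $1-\eta_1>\theta$, so it contains a second point of $P_A$, which is impossible. Hence $\eta_1=\eta_4$, and $|P_B|=1$ gives $q_4-q_1=2(q_3-q_2)$.
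\end{enumerate}

Thus every block has the form found in (ii), for a suitable numbering. In particular $\eta(\Lambda)=(\eta_0+1)\mathbb{Z}$ and $0<\eta_1<1$. We draw two consequences.

First, $s\equiv q_1+q_2$ and $-1<\eta(q_1+q_2)<0$. Hence $s\notin\Lambda$ and $2s\notin\Lambda$.

Second, the pentagons $Q+u+\Lambda$ and $-Q+u+s+\Lambda$ of the block cover $T$. Indeed, the chords of $Q$ parallel to the lattice vector $q_3-q_2$ are at least as long as this vector at all levels from $-1$ to $(\eta_0+\eta_1)/2$. The same is true of $q_0+q_1-Q$ at all levels from $(\eta_0+\eta_1)/2$ to $\eta_0$. These levels make up a full period.

\smallskip
\emph{Step 4.} By the choice of $z$, we have $\mu_+(0)=\mu_-(0)=1$. Since $s\notin\Lambda$, subtracting the block from $\mu_\pm$ leaves a nonzero nonnegative solution of \eqref{rel}. By Step 2 and Lemma \ref{structure}, it contains a second block, with data $u',s',\Lambda'$.

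Suppose that both $u+\Lambda\subset u'+s'+\Lambda'$ and $u+s+\Lambda\subset u'+\Lambda'$. Then $\Lambda\subset\Lambda'$. Vertices in different parts of the second partition are incongruent modulo $\Lambda'$, so the two partitions agree. Hence $\Lambda=\Lambda'$, $s\equiv s'$ and $2s\in\Lambda$, which is false.

So the first block has a pentagon $\pm Q+x$ such that $\mp Q+x$ is not in the second block. Since $\kappa\le1$, neither is $\pm Q+x$. The point $y=x\pm w_2$ is a mixed vertex of the first block, and it lies in $\pm Q^*+x$. It also lies in a pentagon of the second block, and is not a vertex of that pentagon, because $\kappa\le1$. These two pentagons come from tiles with different $T$-components. Hence $\varphi(y)\ge2$, and \eqref{count} gives $k\ge5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Repeating a tiling $k$ times gives a $k$-fold tiling. Conversely, let $K$ be a $k$-fold translative tile of Voronoi type with $k\le4$. Every belt is flat, with $T=L^\perp$. Its polygon $D$ is inscribed in a circle, since $t_j\perp e_j$. By Lemmas \ref{even} and \ref{odd}, every belt has four, six or ten facets. By Lemmas \ref{central} and \ref{odd}, no belt has ten. So $K$ is a translative tile by Theorem \ref{VM}.

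The octagon with vertices $(\pm1,\pm3)$, $(\pm2,\pm1)$ is a fivefold tile with the lattice generated by $(2,0)$ and $(\frac32,2)$; see \cite{YZ}. It is inscribed in the ellipse $8x^2+3y^2=35$. Its product with a cube is a fivefold tile of Voronoi type which has a belt of eight facets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume that the ellipsoid is a sphere. By Theorem \ref{GRSthm}, $K$ and its facets are centrally symmetric. The center of a centrally symmetric inscribed polytope is its circumcenter, so $K$ is of Voronoi type. Now apply Theorems \ref{main} and \ref{VM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{belts}]
Part (i) is contained in Lemmas \ref{even} and \ref{odd}. For (ii) we combine the Fourier method of Kolountzakis \cite{kol} with the standard averaging behind the cubic bound for the area of convex lattice polygons (compare \cite{andrews}).

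We may assume $m\ge5$. Take a generic $z\in G$, and regard $\mu_\pm$ as measures on $T$. By \eqref{inner}, $1_{\pm Q}*\mu_\pm\le k$ almost everywhere, so both measures are translation bounded. Let $\tau_a$ denote translation by a vertex $a$ of $Q$. By \eqref{rel},
\[
(\tau_a-\tau_b)\tau_a\tau_b\mu_+=(\tau_a-\tau_b)\mu_- .
\]
Eliminating $\mu_-$, we get
\[
(\tau_a-\tau_b)(\tau_a-\tau_c)(\tau_b-\tau_c)\mu_+=0
\]
for any three vertices $a,b,c$. So for $\xi$ in the support of $\widehat{\mu_+}$, the function $e^{2\pi i\langle\xi,\cdot\rangle}$ takes at most two values on the vertices of $Q$. Among any five vertices, three have the same value, and these three are not collinear. Hence, if $\xi\ne0$, then $|\langle\xi,a-b\rangle|\ge1$ for two of the five.

Let $R$ be a parallelogram containing five vertices of $Q$, and use coordinates in which $R$ is a unit square. Then the support of $\widehat{\mu_+}$ meets $U=\{|\xi_1|+|\xi_2|<1\}$ only at $0$. Fix once and for all a Schwartz function $g\ge0$ with $g(0)=1$ and with $\widehat g$ supported in $U$. The function $g*\mu_+$ is bounded and its Fourier transform is supported at $0$, so it is constant. The constant is at least $\mu_+(0)\ge1$. Therefore
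\[
k\int g\ \ge\ g*1_Q*\mu_+\ \ge\ \frac{\area Q}{\area R}.
\]

It remains to choose $R$. By John's theorem, we may assume that $Q$ lies between circles of radii $1$ and $2$. Consider the arcs formed by four consecutive sides of $Q$. There are at least $m$ of them, their lengths sum to at most $16\pi$, and their turning angles sum to $6\pi$. So one arc has length at most $32\pi/m$ and turning angle at most $12\pi/m$. It lies in a rectangle of area $O(m^{-3})$. This gives $k\ge cm^3$.

Finally, take $m$ pairwise nonparallel vectors of $\mathbb{Z}^2$ of length $O(\sqrt m)$. The sum of the corresponding segments is a centrally symmetric lattice $2m$-gon of area $O(m^3)$. Such a polygon tiles with $\mathbb{Z}^2$, with multiplicity equal to its area \cite{bolle}. Its product with a cube has a flat belt of $2m$ facets, so the exponent $3$ cannot be increased.
\end{proof}

\end{document}
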